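# Biorthogonal families in cylindrical domains: an elementary proof by the largest term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammar Khodja, Benabdallah, González-Burgos, Morancey and de Teresa proved that the space-time exponentials of a tensorized parabolic problem have a biorthogonal family on $(0,T)\times\omega$, and they estimated its norms. We give a short, self-contained proof of their theorem with the same estimate. We select the largest weighted coefficient of a finite sum and recover it by finite differences on a single time interval. The proof uses no block moment theorem, complex analysis, restriction operator or Lebeau–Robbiano iteration. A variant shows that the counting hypothesis on the transverse spectrum is unnecessary.

## 1. The theorem

Let $\Omega_1\subset\mathbb R^{d-1}$ be a bounded domain, $\omega\subset\Omega_1$ a nonempty open set, and $(\psi_m)_{m\ge1}$ an orthonormal basis of $L^2(\Omega_1)$. Let $U$ be a real Hilbert space with norm $|\cdot|$. The following hypotheses are Assumption 1 of [1].

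**(A1)** The numbers $\mu_m>0$ satisfy $\#\{m:\mu_m\le r\}\le\kappa_1r^{\theta_1}$ for all $r>0$.

**(A2)** The set $\Lambda\subset(0,\infty)$ has at most $\kappa(1+L^\theta)$ points in any interval of length $L$, where $0<\theta<1$. It is the union of groups $G_k=\{\lambda_{k,1}<\dots<\lambda_{k,g_k}\}$, $k\ge1$, with

$$g_k\le p,\qquad \max G_k-\min G_k\le\rho,\qquad \min G_{k+1}-\max G_k\ge\eta,$$

where $\eta>0$ depends only on $p$ and $\rho$.

**(A3)** Nonzero vectors $v_{k,j}\in U$, $1\le j\le g_k$, are given, with linear span $V$. There are $\beta>0$ and $0<\vartheta<1$ such that, for all $s>0$ and $u_m\in V$,

$$\Big\|\sum_{\mu_m\le s}u_m\psi_m\Big\|_{L^2(\Omega_1;U)}^2\le e^{\beta s^\vartheta}\Big\|\sum_{\mu_m\le s}u_m\psi_m\Big\|_{L^2(\omega;U)}^2 .$$

In the notation of [1], $U=\mathcal U_2$, $\Lambda=\Lambda_2$ and $v_{k,j}=\mathfrak C_2\phi_k^{(j)}$. Put

$$F_{m,k,j}(t,x)=e^{-(\mu_m+\lambda_{k,j})t}\,\psi_m(x)\,v_{k,j},\qquad \nu_{m,k}=\mu_m+\lambda_{k,1},$$

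$$\gamma=\max(\theta,\vartheta),\qquad \sigma=\frac{\gamma}{1-\gamma}.$$

Let $\pi_{k,\ell}(\lambda)=\prod_{i<\ell}(\lambda-\lambda_{k,i})$. The matrix $M_k$ of [1] is the symmetric $g_k\times g_k$ matrix with quadratic form

$$a^{\mathsf T}M_ka=\sum_{\ell=1}^{g_k}\Big|\sum_{j=1}^{g_k}\pi_{k,\ell}(\lambda_{k,j})\,a_jv_{k,j}\Big|^2. \tag{1}$$

It is positive definite. Indeed, if $\ell$ is the last index with $a_\ell\ne0$, the $\ell$-th inner sum equals $\pi_{k,\ell}(\lambda_{k,\ell})a_\ell v_{k,\ell}\ne0$.

Throughout, constants depend only on $p,\rho,\theta,\kappa,\beta,\vartheta,\theta_1,\kappa_1$. The constant $C$ may change from line to line.

**Theorem 1** ([1, Theorem 1]). *Assume (A1)–(A3). For every $T>0$, the family $(F_{m,k,j})$ has a biorthogonal family $(Q_{m,k,j})$ in $L^2((0,T)\times\omega;U)$ with*

$$\|Q_{m,k,j}\|^2\le C\exp\big(CT^{-\sigma}+C\nu_{m,k}^{\gamma}\big)\,(M_k^{-1})_{j,j}. \tag{2}$$

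In [1] the argument of the exponential is written as

$$C\big(T^{-b}+T^{-\theta'}+\nu_{m,k}^{b/(1+b)}+\nu_{m,k}^\theta\big),\qquad \theta'=\frac{\theta}{1-\theta},\quad b=\frac{\vartheta}{1-\gamma}.$$

The pair $(\sigma,\gamma)$ equals $(\theta',\theta)$ if $\theta\ge\vartheta$, and $(b,\frac b{1+b})$ otherwise. So (2) gives that estimate in full, with the same dependence of the constant.

## 2. Previous work and what is new

Biorthogonal families entered parabolic control through the work of Fattorini and Russell [4]. Benabdallah, Boyer and Morancey [2] treated clustered exponents by solving block moment problems with complex-analytic methods. Boyer and Morancey [3] obtained the vector-valued estimates involving $M_k$.

The only proof of Theorem 1 that I know is the original one [1, §§3–4 and Appendix A]. It has four stages:

1. It imports the block moment theorem and the one-dimensional biorthogonal family of [3, Theorems 46 and 51].
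2. It combines the first of these with (A3) to prove an integral inequality with weight $\exp(-\alpha\beta/t^b)$.
3. It deduces that restriction to $\omega$ is an isomorphism between two closed spans, one of them weighted.
4. It builds biorthogonal families on $\Omega_1$ that vanish near $t=0$, transports them through this isomorphism, and optimizes the length of the vanishing interval.

**What is new.** We replace all four stages, including the imported theorems, by two short arguments.

- Lemma 2 bounds the coefficients of an exponential sum whose frequencies lie below a cutoff. The bound is allowed to depend on the cutoff, so finite differences suffice.
- Proposition 3 shows that this crude bound is enough. One needs to estimate only the largest weighted coefficient, and its maximality controls all terms of much higher frequency.

The only outside facts used are Newton's interpolation formula, the mean value theorem for divided differences and basic Hilbert space theory. Section 6, which is not needed for Theorem 1, also removes (A1).

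**Credit for the ingredients.** Playing a spectral inequality against the decay of high frequencies is the idea of Lebeau and Robbiano [6]; see Miller [8] for its direct form. Absorbing the high frequencies without partitioning the time interval is already done in [1], with a weighted integral. Divided differences are used for groups of exponents in [2, 3].

Annihilating exponentials by difference operators is Prony's classical device. Marbach [7, §1.3] similarly estimates finite moment problems from equally spaced samples, for the exponents $j^2$, as input to a time iteration. Selecting a largest term is in the spirit of the Wiman–Valiron method [5].

## 3. Finite exponential sums

This section uses only (A2). Since $\theta\le\gamma$,

$$\text{an interval of length }L\ge\min(1,\eta)\text{ contains at most }CL^\gamma\text{ points of }\Lambda. \tag{3}$$

Let $e_{k,\ell}(t)$ be the divided difference of $\lambda\mapsto e^{-\lambda t}$ at the nodes $\lambda_{k,1},\dots,\lambda_{k,\ell}$:

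$$e_{k,\ell}(t)=\sum_{j\le\ell}\frac{e^{-\lambda_{k,j}t}}{\prod_{i\le\ell,\ i\ne j}(\lambda_{k,j}-\lambda_{k,i})}. \tag{4}$$

Newton's interpolation formula reads

$$e^{-\lambda_{k,j}t}=\sum_{\ell=1}^{g_k}\pi_{k,\ell}(\lambda_{k,j})\,e_{k,\ell}(t). \tag{5}$$

By the mean value theorem for divided differences, $e_{k,\ell}(t)=(-t)^{\ell-1}e^{-\zeta t}/(\ell-1)!$ for some $\zeta\ge\lambda_{k,1}$. Hence

$$|e_{k,\ell}(t)|\le e^{-\lambda_{k,1}t}\qquad(0\le t\le1). \tag{6}$$

**Lemma 2.** *There is a constant $C_0\ge1$ with the following property. Let $s\ge1$ and $C_0s^{\gamma-1}\le\tau\le1/3$, and let*

$$f=\sum_{k:\ \lambda_{k,1}\le s}\ \sum_{\ell=1}^{g_k}y_{k,\ell}\,e_{k,\ell},\qquad y_{k,\ell}\in U.$$

*Then each coefficient satisfies*

$$|y_{k,\ell}|\le\exp\big(C_0s^\gamma+2p\lambda_{k,1}\tau\big)\,\|f\|_{L^2(\tau,3\tau;U)}.$$

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\tau,3\tau;U)$. Let $Z\subset(0,s+\rho]$ be the union of the groups with $\lambda_{k,1}\le s$. By (3), $N:=\#Z\le Cs^\gamma$. We take $C_0$ large enough that the hypothesis on $\tau$ gives $N/s\le\tau$.

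For $\lambda\in Z$ define

$$\Delta_\lambda u(t)=u(t+1/s)-e^{-\lambda/s}u(t).$$

A product of at most $N$ such operators maps $L^2(\tau,3\tau;U)$ to $L^2(\tau,2\tau;U)$ with norm at most $2^N$. For $\xi\in Z$, the operator $\Delta_\lambda$ multiplies $e^{-\xi t}$ by $e^{-\xi/s}-e^{-\lambda/s}$. This factor vanishes for $\xi=\lambda$, and

$$|e^{-\xi/s}-e^{-\lambda/s}|\ge c\,|\xi-\lambda|/s,\qquad c=e^{-1-\rho}. \tag{7}$$

Fix $k$. For $1\le\ell\le g_k$ put

$$f_\ell=f-\sum_{i>\ell}y_{k,i}e_{k,i},\qquad \xi=\lambda_{k,\ell}.$$

By (4), $f_\ell$ is an exponential sum with exponents $\lambda_{k,1},\dots,\lambda_{k,\ell}$ and the points of $Z\setminus G_k$. The coefficient of $e^{-\xi t}$ in it is $y_{k,\ell}/\prod_{i<\ell}(\xi-\lambda_{k,i})$.

Apply to $f_\ell$ the product of the $\Delta_\lambda$ over all these exponents except $\xi$. Only the term in $e^{-\xi t}$ survives, and by (7) its possibly small denominators $\xi-\lambda_{k,i}$ cancel. Taking the norm on $(\tau,2\tau)$ gives

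$$|y_{k,\ell}|\,\sqrt\tau\,e^{-2\xi\tau}\Big(\frac cs\Big)^{\ell-1}\prod_{n=1}^{q}\frac{c\,d_n}{s}\le2^N\|f_\ell\|, \tag{8}$$

where $d_1\le\dots\le d_q$ are the distances from $\xi$ to the points of $Z\setminus G_k$.

We have $d_n\ge\eta$, and $[\xi-d_n,\xi+d_n]$ contains at least $n$ points of $\Lambda$. So $n\le Cd_n^\gamma$ by (3). Since $x^q/q!\le e^x$ for $x\geq 0$,

$$\prod_{n=1}^q\frac{s}{c\,d_n}\le\Big(\frac{(Cs^\gamma)^q}{q!}\Big)^{1/\gamma}\le e^{Cs^\gamma/\gamma}.$$

Because $1/s\le\tau\le1$, each of $2^N$, $(s/c)^{\ell-1}$, $\tau^{-1/2}$ and $e^{2(\xi-\lambda_{k,1})\tau}$ is also at most $e^{Cs^\gamma}$. Thus (8) gives

$$|y_{k,\ell}|\le B\|f_\ell\|,\qquad B=\exp(Cs^\gamma+2\lambda_{k,1}\tau)\ge1,$$

with $C$ independent of $C_0$. By (6), for $\ell\geq 2$,

$$\|f_{\ell-1}\|\le\|f_\ell\|+|y_{k,\ell}|\le2B\|f_\ell\|.$$

Since $f_{g_k}=f$ and $g_k\le p$, we obtain $|y_{k,\ell}|\le(2B)^p\|f\|$ for every $\ell$. This is the claim once $C_0$ is large enough. ∎

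## 4. The largest term

By (A1) and (3), for each integer $n\ge1$ at most $Cn^{\theta_1+\gamma}$ triples $(m,k,\ell)$ have $\nu_{m,k}\le n$. Therefore

$$\sum_{m,k,\ell}e^{-\nu_{m,k}^\gamma}\le C\sum_{n\ge1}n^{\theta_1+\gamma}e^{-(n-1)^\gamma}=:C_1<\infty. \tag{9}$$

Define the constants

$$R=(12p)^{1/(1-\gamma)},\qquad K=2(C_0+\beta)R^\gamma+2\log(1+C_1).$$

**Proposition 3.** *Let $0<T\le1$, and put $r_0=(6K/T)^{1/(1-\gamma)}$ and $w_{m,k}=\max(\nu_{m,k},r_0)$. Every finite sum*

$$P(t,x)=\sum_{m,k,\ell}y_{m,k,\ell}\,e^{-\mu_mt}e_{k,\ell}(t)\,\psi_m(x),\qquad y_{m,k,\ell}\in V, \tag{10}$$

*satisfies, for all $m,k,\ell$,*

$$|y_{m,k,\ell}|\le e^{Kw_{m,k}^\gamma}\,\|P\|_{L^2((0,T)\times\omega;U)}.$$

*Proof.* Let

$$A=\max_{m,k,\ell}\ |y_{m,k,\ell}|\,e^{-Kw_{m,k}^\gamma},$$

and let $(m_*,k_*,\ell_*)$ attain the maximum. We must show that $A\le\|P\|_{L^2((0,T)\times\omega;U)}$. Set

$$r=w_{m_*,k_*},\qquad s=Rr,\qquad\tau=2Ks^{\gamma-1}.$$

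Then $s\ge r\ge r_0\ge1$, and the definitions of $K$, $r_0$ and $R$ give

$$C_0s^{\gamma-1}\le\tau\le T/3,\qquad 3pr\tau=\tfrac12Kr^\gamma. \tag{11}$$

For $D=\omega$ or $\Omega_1$, write $\|\cdot\|_D$ for the norm of $L^2((\tau,3\tau)\times D;U)$. Split $P=P_{\rm low}+P_{\rm high}$ according to whether $\nu_{m,k}\le s$ or $\nu_{m,k}>s$.

*High frequencies.* If $\nu=\nu_{m,k}>s$, then $w_{m,k}=\nu$ and $\nu\tau\ge2K\nu^\gamma$. By (6) and the definition of $A$, the corresponding term of (10) has $\|\cdot\|_{\Omega_1}$-norm at most

$$Ae^{K\nu^\gamma-\nu\tau}\le Ae^{-\nu^\gamma}.$$

So (9) gives $\|P_{\rm high}\|_{\Omega_1}\le C_1A$.

*Low frequencies.* Only indices with $\mu_m\le s$ occur in $P_{\rm low}$. Applying (A3) at each time, we get

$$\|P_{\rm low}\|_{\Omega_1}\le e^{\beta s^\gamma}\|P_{\rm low}\|_\omega\le e^{\beta s^\gamma}\big(\|P\|_\omega+C_1A\big). \tag{12}$$

*The selected term.* The component of $P_{\rm low}$ along $\psi_{m_*}$ is $e^{-\mu_{m_*}t}f(t)$, where

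$$f=\sum_{k:\ \nu_{m_*,k}\le s}\ \sum_\ell y_{m_*,k,\ell}\,e_{k,\ell}.$$

This sum has the form required in Lemma 2, and it contains the selected term because $\nu_{m_*,k_*}\le r\le s$. By orthonormality of the $\psi_m$,

$$\|f\|_{L^2(\tau,3\tau;U)}\le e^{3\mu_{m_*}\tau}\|P_{\rm low}\|_{\Omega_1}.$$

Since $2p\lambda_{k_*,1}+3\mu_{m_*}\le3pr$, Lemma 2 and (11) give

$$Ae^{Kr^\gamma}=|y_{m_*,k_*,\ell_*}|\le e^{C_0s^\gamma+Kr^\gamma/2}\,\|P_{\rm low}\|_{\Omega_1}. \tag{13}$$

Combine (12) and (13). By the choice of $K$, and because $r\ge1$,

$$A\le e^{[(C_0+\beta)R^\gamma-K/2]\,r^\gamma}\big(\|P\|_\omega+C_1A\big)\le\frac{\|P\|_\omega+C_1A}{1+C_1}.$$

Hence $A\le\|P\|_\omega$. Since $(\tau,3\tau)\subset(0,T)$, the proof is complete. ∎

## 5. Proof of Theorem 1

Let $H=L^2((0,T)\times\omega;U)$, and let $P=\sum a_{m,k,j}F_{m,k,j}$ be a finite linear combination. By (5), $P$ has the form (10) with

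$$y_{m,k,\ell}=\sum_j\pi_{k,\ell}(\lambda_{k,j})\,a_{m,k,j}\,v_{k,j}\in V.$$

Fix $(m,k)$ and write $a=(a_{m,k,j})_{j\le g_k}$. By (1), $a^{\mathsf T}M_ka=\sum_\ell|y_{m,k,\ell}|^2$. Apply the Cauchy–Schwarz inequality for the scalar product defined by $M_k$, and then Proposition 3 with $\min(T,1)$ in place of $T$:

$$|a_{m,k,j}|^2\le(M_k^{-1})_{j,j}\;a^{\mathsf T}M_ka\le p\,e^{2Kw_{m,k}^\gamma}(M_k^{-1})_{j,j}\,\|P\|_H^2.$$

So $P\mapsto a_{m,k,j}$ is a well-defined bounded linear functional on the span of the family $(F_{m,k,j})$ in $H$. Let $Q_{m,k,j}$ be its Riesz representative in the closure of that span. Then $\langle Q_{m,k,j},F_{m',k',j'}\rangle_H$ equals $1$ if the two triples agree and $0$ otherwise, and

$$\|Q_{m,k,j}\|_H^2\le p\,e^{2Kw_{m,k}^\gamma}(M_k^{-1})_{j,j}.$$

Finally, $w_{m,k}^\gamma\le\nu_{m,k}^\gamma+(6K)^\sigma(1+T^{-\sigma})$, which gives (2). ∎

## 6. Two complements

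### Multiple eigenvalues

In [1, §6] each $v_{k,j}$ is replaced by finitely many linearly independent vectors $v_{k,j,i}$. Proposition 3 allows arbitrary coefficients in their span $V$, so it applies unchanged.

Replace $a_jv_{k,j}$ by $\sum_ia_{j,i}v_{k,j,i}$ in (1) and in Section 5. Linear independence keeps $M_k$ positive definite, and Section 5 then proves that extension as well.

### The transverse counting hypothesis is unnecessary

**Theorem 4.** *Let $(\mu_m)$ be any sequence of nonnegative numbers. Assume (A2), and assume (A3) for finite sums. Then the conclusion of Theorem 1 holds, with $C$ depending only on $p,\rho,\theta,\kappa,\beta,\vartheta$.*

*Proof.* Hypothesis (A1) was used only in (9). To avoid it, we maximize over partial sums. Let $T\le1$ and let $P$ be as in (10). We use new constants: $K\ge C_0$ is fixed below, and

$$R=(24p)^{1/(1-\gamma)},\qquad r_0=(12K/T)^{1/(1-\gamma)}.$$

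Put

$$S(u)^2=\sum_{\nu_{m,k}\le u}\ \sum_\ell|y_{m,k,\ell}|^2,\qquad A=\max_{u\ge r_0}e^{-Ku^\gamma}S(u).$$

The maximum is attained at some $r\ge r_0$, because $S$ is a right-continuous step function with finitely many jumps. Set $s=Rr$ and $\tau=4Ks^{\gamma-1}$. Then (11) holds. Split $P$ at frequency $s$ as before.

For $t\in(\tau,3\tau)$, use orthogonality in $m$, the bound (6), and Cauchy–Schwarz in $(k,\ell)$:

$$\|P_{\rm high}(t)\|_{L^2(\Omega_1;U)}^2\le\Big(p\sum_ke^{-\lambda_{k,1}\tau}\Big)\Big(\sum_{\nu_{m,k}>s}\ \sum_\ell|y_{m,k,\ell}|^2e^{-\nu_{m,k}\tau}\Big).$$

The first factor is at most $Cs$, since $\lambda_{k,1}\ge(k-1)\eta$ and $\tau\ge1/s$. For $u\ge s$ we have $S(u)^2\le A^2e^{2Ku^\gamma}\le A^2e^{u\tau/2}$. Writing $e^{-\nu\tau}=\int_\nu^\infty\tau e^{-u\tau}du$, we bound the second factor by

$$\int_s^\infty\tau e^{-u\tau}S(u)^2\,du\le2A^2.$$

Thus $\|P_{\rm high}\|_{\Omega_1}\le C\sqrt s\,A$.

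Next apply Lemma 2, as in (13), to every coefficient with $\nu_{m,k}\le r$, keeping on the right only the component of $P_{\rm low}$ along $\psi_m$. For each $m$ there are at most $Cs^\gamma$ such coefficients. Summing the squares gives

$$Ae^{Kr^\gamma}=S(r)\le e^{Cs^\gamma+Kr^\gamma/2}\|P_{\rm low}\|_{\Omega_1}.$$

By (A3) and the bound on $P_{\rm high}$,

$$A\le e^{(C_2R^\gamma-K/2)r^\gamma}\big(\|P\|_\omega+A\big),$$

with a constant $C_2\ge C_0$ independent of $K$. Take $K=2C_2R^\gamma+2$. The exponential is then less than $1/2$, so $A\le\|P\|_\omega$.

Since $|y_{m,k,\ell}|\le S(\max(\nu_{m,k},r_0))$, the conclusion of Proposition 3 holds with the new $K$ and $r_0$. The argument of Section 5 finishes the proof. ∎
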